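\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of well-posedness for the rough ensemble Kalman filter}
\author{Claude}
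\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Driving the mean-field ensemble Kalman filter by a deterministic rough path leads to a McKean-Vlasov equation. The main theorem of Coghi, Nilssen, N\"usken and Reich states that this equation is well posed, continuous in the driver and consistent with the classical filter. We give a short proof based on one Taylor estimate for expectations. The statement needs a correction. Its hypothesis $h\in C^2_b$ on the observation function yields existence and consistency, but an explicit example shows that it does not yield uniqueness. For $\alpha$-H\"older drivers we prove uniqueness and continuity when $h\in C^\gamma_b$ with $\gamma>1/\alpha$, and show that uniqueness can fail for every $\gamma<1/\alpha$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A filter is applied to data that follow its model only approximately, so its output should depend continuously on the data. When the signal and observation noises are correlated, this can fail in the uniform topology, and the remedy is to regard the observation as a rough path \cite{CDFO}. Coghi, Nilssen, N\"usken and Reich \cite{CNNR} carried out this programme for the ensemble Kalman filter. Their main result, \cite[Theorem 1.1]{CNNR}, concerns a McKean-Vlasov equation driven by both a Brownian motion and a rough path.\footnote{Statements and numbering from \cite{CNNR} refer to the arXiv version.}

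Their proof nests two fixed point arguments, one for the law of the solution and one for the rough integral. The second needs a term-by-term comparison of two controlled paths. In this paper we use a single fixed point, whose unknown is a pair of finite-dimensional deterministic paths, and we never expand a difference of remainders. One estimate for $t\mapsto\E\psi(V_t)$, where $V$ is an It\^o process plus a deterministic path, does the work. Applied to the function that defines the Kalman gain, it gives existence. Applied to a difference quotient of that function, it gives uniqueness. Continuity then follows by compactness.

\subsection{Setting and main results}

Fix $T>0$ and a filtered probability space satisfying the usual conditions. It carries a Brownian motion $W=(W^1,W^2)$ in $\R^D\times\R^d$ and an $\mathcal F_0$-measurable initial condition $X_0$ in $\R^D$. We are given functions $f:\R^D\to\R^D$ and $h:\R^D\to\R^d$, symmetric nonnegative matrices $G\in\R^{D\times D}$ and $R\in\R^{d\times d}$, and a matrix $U\in\R^{d\times D}$. We assume that $C=UU^\top+R$ is invertible and put $B=G^{1/2}U^\top C^{-1}$. For a law $\pi$ on $\R^D$ with finite mean and $y\in\R^d$, let
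\[
P(\pi)=\Cov_\pi(x,h)C^{-1}+B,\qquad
P'(\pi)y=\Cov_\pi\big(x,Dh\,P(\pi)y\big)C^{-1},\qquad
\Gamma(\pi)=-\tfrac12P'(\pi)C.
\]
Here $P'$ acts on $d\times d$ matrices through $P'(y\otimes z)=(P'y)z$. In coordinates, $\Gamma^i=-\frac12\sum_{k,j}\Cov_\pi(x^i,\partial_kh^j)P^{kj}$. For a rough path $\bY=(Y,\YY)\in\mathscr C^\alpha([0,T],\R^d)$, the equation of \cite{CNNR} is
\begin{equation}\label{eq:rough}
\left\{\begin{aligned}
\mathrm dX_t&=f(X_t)\dd t+G^{1/2}\dd W^1_t+P(\pi_t)\dd I_t+\Gamma(\pi_t)\dd t,\qquad \pi_t=\cL(X_t),\\
\mathrm dI_t&=\mathrm d\bY_t-\big(h(X_t)\dd t+U\dd W^1_t+R^{1/2}\dd W^2_t\big).
\end{aligned}\right.
\end{equation}

\begin{definition}[{cf.\ \cite[Definition 4.12]{CNNR}}]\label{def:sol}
A continuous, adapted, integrable process $X$ starting at $X_0$ solves \eqref{eq:rough} if $P(\pi_\cdot)$ is controlled by $Y$ with Gubinelli derivative $P'(\pi_\cdot)$ and \eqref{eq:rough} holds in integral form. The integral against $\bY$ is a rough integral, and those against $W$ are It\^o integrals.
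\end{definition}

In the classical filter, $Y$ is the observation process. We use only that it is an It\^o process with bounded drift and $\langle Y\rangle_t=Ct$, independent of $(X_0,W)$. Let $(\cY_t)$ be its completed filtration. The classical equation is
\begin{equation}\label{eq:sde}
\left\{\begin{aligned}
\mathrm dX_t&=f(X_t)\dd t+G^{1/2}\dd W^1_t+P(\pi_t)\circ\mathrm dI_t+\Gamma(\pi_t)\dd t,\qquad \pi_t=\cL(X_t\mid\cY_t),\\
\mathrm dI_t&=\mathrm dY_t-\big(h(X_t)\dd t+U\dd W^1_t+R^{1/2}\dd W^2_t\big),
\end{aligned}\right.
\end{equation}
where $P(\pi_\cdot)$ is required to be a continuous semimartingale, so that the Stratonovich integral is defined.

\begin{theorem}\label{thm:main}
Let $1/3<\alpha<1/2$ and $X_0\in L^4$. Let $f$ be bounded and Lipschitz, and let $h\in C^2_b$.
\begin{enumerate}[label=(\roman*)]
\item Equation \eqref{eq:rough} has a solution for every $\bY\in\mathscr C^\alpha([0,T],\R^d)$.
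\item Suppose in addition that
\begin{equation}\label{eq:H}
D^2h\text{ is $\kappa$-H\"older continuous for some }\kappa\in(0,1]\text{ with }(2+\kappa)\alpha>1.\tag{H}
\end{equation}
Then the solution $X^{\bY}$ is unique. If $\bY^n\to\bY$ in $\mathscr C^\alpha$, then $\sup_{t\le T}|X^{\bY^n}_t-X^{\bY}_t|\to0$ in $L^q$ for every $q<\infty$. In particular, $\bY\mapsto\cL(X^{\bY})$ is continuous, as a map into the probability measures on $C([0,T],\R^D)$.
\item Equation \eqref{eq:sde} has a unique solution. Conditioned on almost any realisation of $Y$, it solves \eqref{eq:rough} with $\bY$ the Stratonovich lift of that realisation. It is the only family of such rough solutions for which $\pi_t$ is $\cY_t$-measurable for all $t$. Under \eqref{eq:H} it therefore coincides almost surely with $X^{\bY}$.
\end{enumerate}
\end{theorem}

The theorem in \cite{CNNR} assumes $X_0\in L^\rho$ with $\rho>2/(1-2\alpha)>6$, which is more than we need. On the other hand, it asserts uniqueness and continuity without \eqref{eq:H}. We do not prove that assertion, because it is false.

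\begin{proposition}\label{prop:counter}
Let $1/3<\alpha<1/2$ and $\kappa>0$ with $(2+\kappa)\alpha<1$. There are matrices $G,U,R$, a bounded $X_0$, a compactly supported $h\in C^{2}_b$ with $\kappa$-H\"older second derivative, and a weakly geometric $\bY\in\mathscr C^\alpha$, such that \eqref{eq:rough} with $f=0$ has two solutions with different laws.
\end{proposition}

Since $h$ has compact support, the example also satisfies the further condition $xh^\top\in C^2_b$ of \cite[Assumption 4]{CNNR}. The missing hypothesis enters in the proof of \cite[Lemma 4.14]{CNNR}. There, a difference of values of $D^2h$ along two solutions has to be bounded linearly in their distance. This is \eqref{eq:H} with $\kappa=1$, which Theorem \ref{thm:main} covers for all $\alpha>1/3$. We do not treat the borderline case $(2+\kappa)\alpha=1$. Nor do we exclude anticipating solutions in (iii) when \eqref{eq:H} fails.

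\medskip
\noindent\textbf{Our contributions and structure of the paper.}
\begin{itemize}
\item We derive all parts of Theorem \ref{thm:main} from elementary bounds for an ordinary SDE (Lemma \ref{lem:frozen}) and one expansion (Lemma \ref{lem:key}). No theory of McKean-Vlasov equations or of rough differential equations is used.
\item We locate the regularity threshold for uniqueness at $h\in C^{1/\alpha}_b$.
\end{itemize}
Section \ref{sec:background} discusses earlier work, and Section \ref{sec:prelim} states the two facts that we quote from rough path theory. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Proposition \ref{prop:counter} in Section \ref{sec:example}.

\section{Background on rough McKean-Vlasov dynamics}\label{sec:background}

Mean-field equations driven by random rough paths were treated in \cite{CL,BCD}, and equations with a Brownian motion and a deterministic common rough path in \cite{CN}. The closest general result is due to Friz, Hocquet and L\^e \cite{FHL25}. They prove well-posedness for bounded coefficients that may depend on both the state and the law, with the same threshold $\gamma>1/\alpha$. Their proof rests on rough stochastic differential equations \cite{FHL21}, and hence on stochastic sewing, together with a differential calculus along subspaces of random variables. In \eqref{eq:rough} the gain is unbounded, but it depends on the law alone. The rough integral is then deterministic, and the ordinary sewing lemma is enough.

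Several of our ingredients are borrowed. From \cite{CNNR} we take the splitting of $X$ into an It\^o process and a deterministic forcing, the observation that the centred process does not contain this forcing, and the first-order expansion of the gain. Fixed point arguments in the covariance are used for classical ensemble Kalman-Bucy filters in \cite{ES}. Obtaining existence from compactness, with one derivative fewer than uniqueness needs, is familiar for rough differential equations \cite{Davie,FV,Gub}. Our use of a difference quotient is a variant of an idea of Davie \cite[Lemma 3.4]{Davie}, who compares solutions by applying an a priori bound to the differentiated system. The oscillating driver in Section \ref{sec:example} is adapted from his non-uniqueness examples \cite[Section 5]{Davie}. What we add there is a way to realise such an example inside the filter.

\section{Preliminaries}\label{sec:prelim}

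\subsection{Notation}

We write $\delta Z_{s,t}=Z_t-Z_s$ for increments, $\|\xi\|_q$ for the norm in $L^q(\Omega)$, and $\bar\xi=\xi-\E\xi$. The space $C^2_b$ consists of the functions that are bounded and continuous together with their first two derivatives. The letter $K$ denotes a constant that may change from line to line. It may always depend on $T$, $\alpha$, $\kappa$, the dimensions, the coefficients and $\|\bar X_0\|_4$.

\subsection{Background in rough paths}

An element $\bY=(Y,\YY)$ of $\mathscr C^\alpha([0,T],\R^d)$ satisfies Chen's relation $\YY_{s,t}-\YY_{s,r}-\YY_{r,t}=\delta Y_{s,r}\otimes\delta Y_{r,t}$ and
\[
\|\bY\|:=\sup_{s<t}\frac{|\delta Y_{s,t}|}{|t-s|^\alpha}+\sup_{s<t}\frac{|\YY_{s,t}|}{|t-s|^{2\alpha}}<\infty .
\]
Convergence in $\mathscr C^\alpha$ implies $\|\bY^n-\bY\|\to0$. For a pair of paths $(H,H')$ on an interval and $\tau>0$, define the seminorm
\[
[H,H']_\tau=\sup_{0<t-s\le\tau}\left(\frac{|\delta H'_{s,t}|}{|t-s|^\alpha}+\frac{|\delta H_{s,t}-H'_s\delta Y_{s,t}|}{|t-s|^{2\alpha}}\right).
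\]
The path $H$ is \emph{controlled} by $Y$ with Gubinelli derivative $H'$ if this is finite for one, and hence every, $\tau>0$. We quote two results.

\medskip
\noindent\emph{Sewing} \cite[Lemma 4.2]{FH}. Let $Q,Q'$ be paths on an interval, and let $\kappa\in(0,1]$ with $(2+\kappa)\alpha>1$. Suppose that
\[
|\delta Q'_{s,t}|\le M|t-s|^{\kappa\alpha},\qquad |\delta Q_{s,t}-Q'_s\delta Y_{s,t}|\le M|t-s|^{(1+\kappa)\alpha}.
\]
Then the Riemann sums of $Q_s\delta Y_{s,t}+Q'_s\YY_{s,t}$ converge to a path $J=\int(Q,Q')\dd\bY$, the rough integral, and
\begin{equation}\label{eq:sewing}
|\delta J_{s,t}-Q_s\delta Y_{s,t}-Q'_s\YY_{s,t}|\le KM\|\bY\|\,|t-s|^{(2+\kappa)\alpha}.
\end{equation}
Indeed, by Chen's relation the additivity defect of the summand over $s<r<t$ is $-(\delta Q_{s,r}-Q'_s\delta Y_{s,r})\delta Y_{r,t}-\delta Q'_{s,r}\YY_{r,t}$.

\medskip
\noindent\emph{Kolmogorov's criterion} \cite[Theorem 3.1]{FH}, combined with the Burkholder-Davis-Gundy (BDG) inequality. Let $Z$ be a continuous semimartingale whose finite variation part and quadratic variation are Lipschitz with a deterministic constant. Then $\big(Z,\int_s^t\delta Z_{s,r}\otimes\mathrm dZ_r\big)\in\mathscr C^\alpha$ almost surely, for every $\alpha\in(1/3,1/2)$.

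\section{The rough McKean-Vlasov equation}\label{sec:main}

The assumptions of Theorem \ref{thm:main} are in force, and \eqref{eq:H} is used only where stated. Replacing $\YY_{s,t}$ by $\YY_{s,t}-\frac12(t-s)C$ is an isometry of $\mathscr C^\alpha$, and it adds $\int\Gamma(\pi_t)\dd t$ to the rough integral. Throughout this section we make this replacement and delete $\Gamma$ from \eqref{eq:rough}. It turns the Stratonovich lift of the observation process into the It\^o lift.

\subsection{Prescribed gain and forcing}

For $p\in\R^{D\times d}$ and $v=(\bar x,x)\in\R^{2D}$, put
\[
b(x,p)=f(x)-p\,h(x),\qquad \sigma(p)=\big(G^{1/2}-pU,\ -pR^{1/2}\big),\qquad \varphi(v)=\bar x\,h(x)^\top C^{-1}+B.
\]
Since $h\in C^2_b$, we have
\begin{equation}\label{eq:phi}
|D^j\varphi(v)|\le K(1+|\bar x|)\quad(j\le2),\qquad
|D^j\varphi(v)-D^j\varphi(v')|\le K(1+|\bar x|+|\bar x'|)\,|v-v'|\quad(j\le1).
\end{equation}

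An \emph{input} is a pair $u=(F,p)$ of continuous deterministic paths in $\R^D\times\R^{D\times d}$ with $F_0=0$. Let $X=X^u$ be the unique solution of
\begin{equation}\label{eq:frozen}
X_t=X_0+\int_0^tb(X_s,p_s)\dd s+\int_0^t\sigma(p_s)\dd W_s+F_t .
\end{equation}
Path by path, this is an ordinary differential equation with a bounded Lipschitz vector field and a continuous additive term. Set
\[
V_t=(\bar X_t,X_t),\qquad \cP_t(u)=\E\varphi(V_t),\qquad A_t(u)=\E D_x\varphi(V_t).
\]
With $\pi_t=\cL(X^u_t)$, we have $P(\pi_t)=\cP_t(u)$ and $P'(\pi_t)=A_t(u)\cP_t(u)$. The solutions of \eqref{eq:rough} are therefore exactly the processes $X^u$ for which $(p,A(u)p)$ is controlled and
\begin{equation}\label{eq:fixed}
u=\Phi_{\bY}(u):=\Big(\int_0^\cdot\big(\cP(u),A(u)p\big)\dd\bY,\ \cP(u)\Big).
\end{equation}
By \eqref{eq:sewing}, every such $u$ has $[u]_T<\infty$.

\begin{lemma}\label{lem:frozen}
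\begin{enumerate}[label=(\alph*)]
\item There is a constant $c$, independent of the input, such that
\[
|\cP_t(u)|^2+\|\bar X_t\|_4^2\le c\Big(1+\int_0^t|p_s|^2\dd s\Big).
\]
Call $u$ \emph{admissible} if $|p_t|^2\le ce^{ct}$ for all $t$. If $u$ is admissible, then $|\cP_t(u)|^2\le ce^{ct}$. If $p=\cP(u)$, then $u$ is admissible.
\item For admissible inputs $u,\tilde u$ and $q\ge2$,
\[
\Big\|\sup_{s\le t}|X_s-\tilde X_s|\Big\|_q+|\cP_t(u)-\cP_t(\tilde u)|+|A_t(u)-A_t(\tilde u)|
\le K_q\sup_{s\le t}|F_s-\tilde F_s|+K_q\Big(\int_0^t|p_s-\tilde p_s|^2\dd s\Big)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Centring \eqref{eq:frozen} removes the term $F_t$. Since $|b|+|\sigma|\le K(1+|p|)$, BDG gives the bound on $\bar X_t$, and $|\cP_t|\le K(1+\|\bar X_t\|_1)$. The last two claims follow from the identity $c(1+\int_0^tce^{cs}\dd s)=ce^{ct}$ and from Gronwall's lemma.

(b) For bounded $p$, both $b$ and $\sigma$ are Lipschitz in $(x,p)$. Gronwall's lemma and BDG bound the first term. The other two are at most $K\|X_t-\tilde X_t\|_2$, by \eqref{eq:phi}, (a) and Cauchy-Schwarz.
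\end{proof}

\subsection{Expansion of expectations}

Let $\kappa\in(0,1]$, let $\Pi$ be a coordinate projection of $\R^n$, and put $w(v)=1+|\Pi v|$. Consider a $C^1$ function $\psi$ on $\R^n$ such that
\begin{equation}\label{eq:psi}
|\psi(v)|+|D\psi(v)|\le\Lambda\,w(v)^2,\qquad |D\psi(v)-D\psi(v')|\le\Lambda\,(w(v)+w(v'))^2\,|v-v'|^\kappa .
\end{equation}
Consider also an adapted process on an interval $I\subset[0,T]$ such that
\begin{equation}\label{eq:V}
\mathrm dV_t=\beta_t\dd t+\varsigma_t\dd W_t+\mathrm dH_t,\qquad \|\beta_t\|_4+\|\varsigma_t\|_4+\|\Pi V_t\|_4\le\Lambda,
\end{equation}
where $H$ is deterministic and continuous.

\begin{lemma}\label{lem:key}
Put $Q_t=\E\psi(V_t)$, $S_t=\E D\psi(V_t)$ and $\eta_{s,t}=|t-s|^{1/2}+|\delta H_{s,t}|$.
\begin{enumerate}[label=(\alph*)]
\item With $K$ depending on $\Lambda$ but not on $H$,
\[
|S_t|\le K,\qquad |\delta S_{s,t}|\le K\eta_{s,t}^\kappa,\qquad |\delta Q_{s,t}-S_s\delta H_{s,t}|\le K\eta_{s,t}^{1+\kappa}.
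\]
\item Suppose that $(2+\kappa)\alpha>1$, $|H'|\le\Lambda$ and $[H,H']_\tau\le L$, where $L\ge1$ and $L\tau^\alpha\le1$. Put $Q'=SH'$. Then, for $0\le t-s\le\tau$,
\begin{equation}\label{eq:controlled}
|\delta Q'_{s,t}|\le KL|t-s|^{\kappa\alpha},\qquad |\delta Q_{s,t}-Q'_s\delta Y_{s,t}|\le KL|t-s|^{(1+\kappa)\alpha},
\end{equation}
and $J=\int(Q,Q')\dd\bY$ satisfies
\begin{equation}\label{eq:key}
[J,Q]_\tau\le K\Big(\sup_I|Q'|+L\tau^{\kappa\alpha}\Big).
\end{equation}
Here $K$ depends on $\Lambda$ and on a bound for $\|\bY\|$, but not on $L$ or $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By BDG, $\|\delta V_{s,t}\|_4\le K\eta_{s,t}$. The weight $m=(w(V_s)+w(V_t))^2$ has $\|m\|_2\le K$, so the first two bounds follow from \eqref{eq:psi} and Cauchy-Schwarz. Since $w$ is convex, Taylor's formula gives
\[
\E\big|\psi(V_t)-\psi(V_s)-D\psi(V_s)\delta V_{s,t}\big|\le K\,\E\big[m\,|\delta V_{s,t}|^{1+\kappa}\big]\le K\eta_{s,t}^{1+\kappa}.
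\]
The It\^o integral over $[s,t]$ is orthogonal to $D\psi(V_s)\in L^2$, and therefore
\[
\E\big[D\psi(V_s)\delta V_{s,t}\big]=S_s\delta H_{s,t}+\int_s^t\E\big[D\psi(V_s)\beta_r\big]\dd r .
\]
The last term is at most $K|t-s|\le K\eta_{s,t}^{1+\kappa}$.

(b) For $t-s\le\tau$ we have $|\delta H_{s,t}|\le(\Lambda\|\bY\|+L\tau^\alpha)|t-s|^\alpha$, so $\eta_{s,t}\le K|t-s|^\alpha$. Now \eqref{eq:controlled} follows from (a) and the identities
\[
\delta Q'_{s,t}=\delta S_{s,t}H'_t+S_s\delta H'_{s,t},\qquad
\delta Q_{s,t}-Q'_s\delta Y_{s,t}=(\delta Q_{s,t}-S_s\delta H_{s,t})+S_s(\delta H_{s,t}-H'_s\delta Y_{s,t}).
\]
Sewing applies with $M=KL$ on every subinterval of length at most $\tau$. Dividing the second bound in \eqref{eq:controlled} by $|t-s|^\alpha$, and \eqref{eq:sewing} by $|t-s|^{2\alpha}$, gives \eqref{eq:key}.
\end{proof}

\begin{remark}\label{rem:first}
For an admissible input, the lemma applies to
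\[
\psi=\varphi,\qquad \kappa=1,\qquad V=(\bar X,X),\qquad \Pi(\bar x,x)=\bar x,\qquad H=(0,F),\qquad H'=(0,p).
\]
By \eqref{eq:phi} and Lemma \ref{lem:frozen}(a), one constant $\Lambda$ serves for all admissible inputs. In this case $Q=\cP(u)$, $S_s\delta H_{s,t}=A_s(u)\delta F_{s,t}$, $Q'=A(u)p$ and $(J,Q)=\Phi_{\bY}(u)$.
\end{remark}

\subsection{Existence and uniqueness}

\begin{proposition}\label{prop:exist}
Equation \eqref{eq:rough} has a solution for every $\bY$. If $\bY^n\to\bY$, then one can choose solutions $X^{u^n}$ for $\bY^n$ such that every subsequence of $(u^n)$ has a further subsequence converging uniformly to the input of a solution for $\bY$.
\end{proposition}

\begin{proof}
Fix a common bound for the norms of the rough paths involved. For $L\ge1$ and $\tau=L^{-1/\alpha}$, let $\cK_{\bY}$ be the set of admissible inputs with $[u]_\tau\le L$. It is convex and contains $0$, and it is compact in the uniform topology by the Arzel\`a-Ascoli theorem. For $u\in\cK_{\bY}$, the input $\Phi_{\bY}(u)$ is admissible by Lemma \ref{lem:frozen}(a). By Remark \ref{rem:first} and \eqref{eq:key},
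\[
[\Phi_{\bY}(u)]_\tau\le K\big(\sup|A(u)p|+1\big)\le K_1,
\]
where $K_1\ge1$ does not depend on $L$. We choose $L=K_1$, so that $\Phi_{\bY}$ maps $\cK_{\bY}$ into itself.

Suppose that $\bY^n\to\bY$ and that $u^n\in\cK_{\bY^n}$ converge uniformly to $u$. Then $u\in\cK_{\bY}$, and we claim that $\Phi_{\bY^n}(u^n)\to\Phi_{\bY}(u)$ uniformly. By Lemma \ref{lem:frozen}(b), $\cP(u^n)$ and $A(u^n)p^n$ converge uniformly to $\cP(u)$ and $A(u)p$. Hence the Riemann sums over any fixed partition converge. By \eqref{eq:sewing}, for a mesh $\varepsilon\le\tau$ these sums differ from the integrals by at most $KL\varepsilon^{3\alpha-1}$, uniformly in $n$. This proves the claim.

Taking $\bY^n=\bY$ shows that $\Phi_{\bY}$ is continuous on $\cK_{\bY}$, so Schauder's theorem provides a fixed point. It yields a solution, because $(p,A(u)p)$ is controlled by \eqref{eq:controlled}. Finally, fixed points $u^n\in\cK_{\bY^n}$ are bounded and equicontinuous. By the claim, each of their limit points is a fixed point in $\cK_{\bY}$.
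\end{proof}

\begin{proposition}\label{prop:unique}
Under \eqref{eq:H}, equation \eqref{eq:rough} has at most one solution.
\end{proposition}

\begin{proof}
Let $X$ and $\tilde X$ be solutions, with inputs $u=(F,p)$ and $\tilde u=(\tilde F,\tilde p)$. Both inputs are admissible, and they agree at time $0$. Suppose that they agree on $[0,t_0]$, and let $I=[t_0,t_0+\tau]\cap[0,T]$. Constants may depend on the two solutions, but not on $t_0$ or $\tau$. Put $L=1+[u]_T$ and take $\tau\le L^{-1/\alpha}$.

Let $N=[\tilde u-u]_\tau$, computed on $I$, so that $N\le K$. Suppose that $N>0$, and normalise the differences:
\[
(F^\Delta,p^\Delta)=N^{-1}(\tilde u-u),\qquad Z=N^{-1}(\tilde X-X).
\]
The pair $(F^\Delta,p^\Delta)$ vanishes up to time $t_0$ and has seminorm $1$ on $I$. Hence $|F^\Delta|,|p^\Delta|\le1$ on $I$, and Lemma \ref{lem:frozen}(b) gives $\|Z_t\|_4\le K$ there. The drift and diffusion coefficients of $Z$ are bounded by $K(|Z|+|p^\Delta|)$. Thus $(\bar X,X,\bar Z,Z)$ satisfies \eqref{eq:V} on $I$, where $\Pi$ deletes the second block and
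\[
H=(0,F,0,F^\Delta),\qquad H'=(0,p,0,p^\Delta),\qquad [H,H']_\tau\le L.
\]

For $v,z\in\R^{2D}$, consider the difference quotient
\[
\psi(v,z)=\frac{\varphi(v+Nz)-\varphi(v)}{N}=\int_0^1D\varphi(v+\theta Nz)z\dd\theta .
\]
Its derivatives are
\[
D_v\psi=\frac{D\varphi(v+Nz)-D\varphi(v)}{N}=\int_0^1D^2\varphi(v+\theta Nz)z\dd\theta,\qquad D_z\psi=D\varphi(v+Nz).
\]
By \eqref{eq:H}, we have $|D^j\varphi(v)-D^j\varphi(v')|\le K(1+|\bar x|+|\bar x'|)|v-v'|^\kappa$ for $j=1,2$. Together with \eqref{eq:phi} and $|z-z'|\le(1+|z|+|z'|)|z-z'|^\kappa$, this shows that $\psi$ satisfies \eqref{eq:psi} with $\Lambda$ independent of $N$.

We apply Lemma \ref{lem:key}(b). Writing $A=A(u)$ and $\tilde A=A(\tilde u)$, we find
\[
Q=\frac{\cP(\tilde u)-\cP(u)}{N}=p^\Delta,\qquad
Q'=\frac{\tilde A-A}{N}\,p+\tilde A\,p^\Delta=\frac{\tilde A\tilde p-Ap}{N}.
\]
By \eqref{eq:fixed} and linearity of the integral, $J=F^\Delta$. Moreover $Q'_{t_0}=0$, so \eqref{eq:controlled} gives $\sup_I|Q'|\le KL\tau^{\kappa\alpha}$. Inequality \eqref{eq:key} now reads
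\[
1=[F^\Delta,p^\Delta]_\tau\le KL\tau^{\kappa\alpha},
\]
which is false for small $\tau$. For such $\tau$ we must have $N=0$, so $u=\tilde u$ on $I$. Since $\tau$ does not depend on $t_0$, finitely many steps give $u=\tilde u$ on $[0,T]$.
\end{proof}

\subsection{The common noise case}\label{sec:common}

Now let $Y$ be the observation process and $\bY$ its It\^o lift. A \emph{random input} is a pair $u=(F,p)$ of continuous $(\cY_t)$-adapted processes with $F_0=0$. Recall that $Y$ is independent of $(X_0,W)$. Conditionally on $Y$, equation \eqref{eq:frozen} with a random input is therefore the same equation with a deterministic input. Its solution at time $t$ uses the input only up to time $t$. Hence $P(\cL(X_t\mid\cY_t))=\cP_t(u)$, where $\cP$, and likewise $A$, is evaluated realisation by realisation. Independence also gives $\langle p,W\rangle=0$ if $p$ is a semimartingale. Solving \eqref{eq:sde} thus amounts to finding a random input, with $p$ a semimartingale, such that
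\begin{equation}\label{eq:strat}
p=\cP(u),\qquad F=\int_0^\cdot p\dd Y+\frac12\langle p,Y\rangle-\frac12\int_0^\cdot p'C\dd t,\qquad\text{where }p'=A(u)p .
\end{equation}

\begin{proposition}\label{prop:common}
Problem \eqref{eq:strat} has a unique solution. It is also the unique random input that almost surely defines a solution of \eqref{eq:rough}.
\end{proposition}

\begin{proof}
We show that both problems are equivalent to
\begin{equation}\label{eq:ito}
p=\cP(u),\qquad F=\int_0^\cdot p\dd Y .
\end{equation}

\emph{Step 1: \eqref{eq:ito} has a unique solution.} Consider the map $p\mapsto\cP(\int p\dd Y,p)$ on continuous $(\cY_t)$-adapted processes with $|p_t|^2\le ce^{ct}$. By Lemma \ref{lem:frozen}(a), this set is invariant and contains every solution. By Lemma \ref{lem:frozen}(b) and Doob's inequality, the images $\cP,\tilde\cP$ of $p,\tilde p$ satisfy
\[
\E\sup_{s\le t}|\cP_s-\tilde\cP_s|^2\le K\int_0^t\E|p_s-\tilde p_s|^2\dd s .
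\]
Hence some iterate of the map is a contraction.

\emph{Step 2: \eqref{eq:strat} is equivalent to \eqref{eq:ito}.} In either case $p=\cP(u)$, so $u$ is admissible, and $F-\int p\dd Y$ has finite variation. By Remark \ref{rem:first} and Lemma \ref{lem:key}(a), the process $A=A(u)$ is bounded and continuous, and
\[
|\delta p_{s,t}-A_s\delta F_{s,t}|\le K\big(|t-s|+|\delta F_{s,t}|^2\big)
\]
with a deterministic $K$. We sum this over a partition of $[s,t]$ and let the mesh tend to zero. The quadratic variation of $F$ over $[s,t]$ is at most $K|t-s|$, so $p-\int A\dd F$ is $K$-Lipschitz. Thus $p$ is a semimartingale and $\langle p,Y\rangle=\int p'C\dd t$. The last two terms of $F$ in \eqref{eq:strat} therefore cancel.

\emph{Step 3: the rough equation is equivalent to \eqref{eq:ito}.} Let $p,p'$ be continuous and adapted. For a partition of $[0,t]$, denote by $\lfloor r\rfloor$ the last point before $r$. Then
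\[
\sum_{[s,s']}\big(p_s\delta Y_{s,s'}+p'_s\YY_{s,s'}\big)=\int_0^t\big(p_{\lfloor r\rfloor}+p'_{\lfloor r\rfloor}\delta Y_{\lfloor r\rfloor,r}\big)\dd Y_r\longrightarrow\int_0^tp\dd Y
\]
in probability, because the integrand converges uniformly to $p$. So the rough integral equals the It\^o integral whenever it exists almost surely. In particular, a random input that solves \eqref{eq:fixed} solves \eqref{eq:ito}.

Conversely, let $u$ solve \eqref{eq:ito}. By Step 2, $p$ is the sum of $\int p'\dd Y$ and a $K$-Lipschitz process, with $p'$ bounded. Kolmogorov's criterion therefore applies to $(p,Y)$. Since $\delta F_{s,t}-p_s\delta Y_{s,t}=\int_s^t\delta p_{s,r}\dd Y_r$, it gives $[u]_T<\infty$ almost surely. By Remark \ref{rem:first} and \eqref{eq:controlled}, $(p,p')$ is controlled. Its rough integral thus exists and equals $F$, which is \eqref{eq:fixed}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

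Part (i) is contained in Proposition \ref{prop:exist}, and the uniqueness in (ii) is Proposition \ref{prop:unique}. If $\bY^n\to\bY$, uniqueness and Proposition \ref{prop:exist} show that the inputs $u^n$ converge uniformly to the input $u$ of $X^{\bY}$. Lemma \ref{lem:frozen}(b) then gives the convergence in $L^q$. Part (iii) is Proposition \ref{prop:common}: if each $\pi_t$ is $\cY_t$-measurable, then $P(\pi_\cdot)$, $P'(\pi_\cdot)$ and the rough integral are adapted, so the family of solutions comes from a random input. \qed

\section{An example of non-uniqueness}\label{sec:example}

We prove Proposition \ref{prop:counter}, working with \eqref{eq:rough} in its original form. Note that $\kappa<1$. The idea is to keep $X$ in a plane on which $h$ vanishes. The gain is then constant and the noise disappears, while the normal derivative of $h$ still acts through the L\'evy area.

\medskip
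\noindent\textbf{The coefficients.} Take $D=3$, $d=2$, $f=0$, $R=0$,
\[
U=\begin{pmatrix}0&1&0\\0&0&1\end{pmatrix},\qquad G=U^\top U=\operatorname{diag}(0,1,1).
\]
Then $C$ is the identity, $B=U^\top$ and $\sigma(B)=0$. Let $X_0$ take the values $0$ and $-4e_1$, each with probability $1/2$. Choose a smooth function $\chi$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and put
\[
h_0(x)=x_1^\kappa\,x_2\,x_3\,\chi(x_2/x_1)\,\chi(x_3/x_1)\quad\text{for }x_1>0,\qquad h_0(x)=0\quad\text{for }x_1\le0 .
\]
This function is smooth away from the origin and positively homogeneous of degree $2+\kappa$. It is therefore $C^2$, with locally $\kappa$-H\"older second derivative. Let $h=(\zeta h_0,0)$, where $\zeta\in C_c^\infty$ equals $1$ on the unit ball. Then $h=0$ on the plane $\{x_3=0\}$. The function $g(x_1,x_2)=\partial_3h^1(x_1,x_2,0)$ is in $C^1_b$, vanishes for $x_1\le0$, and equals $x_1^\kappa x_2$ for $|x_2|\le x_1\le1/2$.

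\medskip
\noindent\textbf{The driver.} Since $2+\kappa<1/\alpha$, we can choose $\nu>1$ and $\lambda$ with $(2+\kappa)\nu<\lambda\le\nu/\alpha-1$. In particular $\lambda<3\nu$. On an interval $[0,t_1]$ with $t_1\le T\wedge1$, to be fixed below, let
\[
a_t=t^\nu\sin t^{-\lambda},\qquad \ell_t=t^{2\nu}\cos t^{-\lambda},
\]
with $a_0=\ell_0=0$, and keep both paths constant after $t_1$. For $s<t\le t_1$ put $m=\min(1,t^{-\lambda-1}|t-s|)$. Treating $s<t/2$ and $s\ge t/2$ separately, we find $|\delta a_{s,t}|\le Kt^\nu m$ and $|\delta\ell_{s,t}|\le Kt^{2\nu}m$. As $m\le m^{2\alpha}\le m^\alpha$ and $\alpha(\lambda+1)\le\nu$, the path $a$ is $\alpha$-H\"older and $\ell$ is $2\alpha$-H\"older. Hence
\[
Y=(a,0),\qquad \YY_{s,t}=\begin{pmatrix}\frac12(\delta a_{s,t})^2&-\delta\ell_{s,t}\\ \delta\ell_{s,t}&0\end{pmatrix}
\]
defines a weakly geometric element of $\mathscr C^\alpha$.

\medskip
\noindent\textbf{Reduction to a scalar equation.} Let $y$ be a deterministic $\alpha$-H\"older path in $[0,1/2]$ with $y_0=0$, and put $X_t=X_0+(y_t,a_t,0)$. Then $h(X_t)=0$, so $P(\pi_t)=B$, and the drift and the Brownian terms of \eqref{eq:rough} vanish. Since $\bar X_t=\pm2e_1$ and $g(y_t-4,a_t)=0$,
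\[
P'(\pi_t)(v\otimes z)=g(y_t,a_t)\,v_2z_1\,e_1,\qquad v,z\in\R^2 .
\]
This gives $\Gamma(\pi_t)=0$ and $P'(\pi_s)\delta Y_{s,t}=0$, so $P(\pi_\cdot)$ is controlled with derivative $P'(\pi_\cdot)$. Its rough integral is $(0,a_t,0)+e_1\int_0^tg(y,a)\dd\ell$. Therefore $X$ solves \eqref{eq:rough} provided that
\begin{equation}\label{eq:scalar}
y_t=\int_0^tg(y_s,a_s)\dd\ell_s ,
\end{equation}
where the integral is a Young integral, which exists because $3\alpha>1$.

\medskip
\noindent\textbf{Two solutions.} The path $y=0$ solves \eqref{eq:scalar}. For a second solution, consider the $2\alpha$-H\"older path $j_t=\int_0^ta\dd\ell$. Writing $2\sin^2\theta=1-\cos2\theta$ and integrating by parts, we obtain for $t\le t_1$
\[
j_t=\lambda\int_0^ts^{3\nu-\lambda-1}\sin^2(s^{-\lambda})\dd s+O(t^{3\nu})=\frac{\lambda\,t^{3\nu-\lambda}}{2(3\nu-\lambda)}+O(t^{3\nu}).
\]
Since $0<3\nu-\lambda<(1-\kappa)\nu$, we can fix $t_1$ so small that $j>0$ on $(0,t_1]$ and
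\[
y_t:=\big((1-\kappa)j_t\big)^{1/(1-\kappa)}\quad\text{satisfies}\quad |a_t|\le t^\nu\le y_t\le1/2\qquad(t\le t_1).
\]
The path $y$ is $2\alpha$-H\"older, being a $C^1$ function of $j$. On $(0,t_1)$ it is smooth, with $\dot y=y^\kappa a\,\dot\ell=g(y,a)\dot\ell$. So the two sides of \eqref{eq:scalar} have the same increments on $[\varepsilon,t_1]$ for every $\varepsilon>0$. Both are continuous, vanish at $0$ and are constant after $t_1$, so \eqref{eq:scalar} holds. The two resulting solutions of \eqref{eq:rough} have different means at every positive time. \qed

\end{document}
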